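# Abelian Z-theory: the chiral Lagrangian to all orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-energy limit of abelian Z-theory is known to be the non-linear sigma model (NLSM). We extend this identification to all orders in $\alpha'$ by constructing a local Lagrangian whose tree amplitudes are the abelian disk integrals at every multiplicity. Its vertices are finite sums of products of explicit integrals over points on a circle, and every term is manifestly chirally invariant. The terms with $2d$ derivatives involve at most $2d$ points. The two-derivative term is the NLSM, obtained here without input from Born–Infeld theory. We also give a compact form of the six-derivative term and extend the construction to arbitrary Chan–Paton factors.

## 1. Introduction

The $\alpha'$-dependence of massless open-superstring trees is carried by scalar disk integrals [2]. For abelian Chan–Paton factors these combine into

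$$Z_\times(1,\ldots,n)=\alpha'^{\,n-3}\sum_{\sigma\in S_{n-1}}\ \int\limits_{z_{\sigma(1)}<\cdots<z_{\sigma(n-1)}<z_n}\frac{d^nz}{{\rm vol}\,SL(2,\mathbb R)}\ \frac{\prod_{i<j}|z_{ij}|^{\alpha's_{ij}}}{z_{12}z_{23}\cdots z_{n1}},\tag{1.1}$$

where $z_{ij}=z_i-z_j$ and $s_{ij}=k_i\cdot k_j$. Carrasco, Mafra and Schlotterer [1] conjectured that (1.1) is the S-matrix of an effective field theory, abelian Z-theory, and identified its leading order:

$$Z_\times(1,\ldots,n)=\alpha'^{\,n-2}\big[A_{\rm NLSM}(1,\ldots,n)+O(\alpha'^2)\big].\tag{1.2}$$

They left open which Lagrangian produces the higher orders. The first few have since been studied [6,7], and a later bootstrap analysis [8] describes the full Lagrangian as expected but unknown.

In this paper we construct it. Put $w_j=e^{i\theta_j}$ and $w_{ij}=w_i-w_j$, and define

$$h_{ij}=\frac{2w_i}{w_{ij}}=1-i\cot\frac{\theta_{ij}}2,\qquad \langle f\rangle=\int_0^{2\pi}\prod_j\frac{d\theta_j}{2\pi}\ \prod_{i<j}|w_{ij}|^{\alpha's_{ij}}\,f .$$

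The building blocks are the *chain* and *ring* integrals

$$C(1,\ldots,m)=\langle h_{12}h_{23}\cdots h_{m-1,m}\rangle,\qquad W(1,\ldots,n)=\Big(\alpha'\sum_{i<j}s_{ij}-1\Big)\langle h_{12}h_{23}\cdots h_{n1}\rangle,\tag{1.3}$$

with no constraints on the $s_{ij}$. Equation (3.2) combines them into functions $V(1,\ldots,n)$ that are holomorphic at $s_{ij}=0$. Let $\widehat V(1,\ldots,n)$ consist of those monomials in the Taylor series of $V$ in which all $n$ labels occur. Our main result is that the Lagrangian

$$\boxed{\ \mathcal L_\times=-\frac1{\pi^2\alpha'^3}\sum_{n\ge2}\frac{\widehat V(1,\ldots,n)}{2^n\,n}\ {\rm Tr}\big[M^{-1}(x)M(x_1)\cdots M^{-1}(x)M(x_n)\big]\Big|_{x_i=x}\ }\tag{1.4}$$

**has the tree amplitudes $Z_\times$ at every multiplicity and to all orders in $\alpha'$.** Here $s_{ij}$ acts as $\partial_{x_i}\!\cdot\partial_{x_j}$, and $M=1+2\pi i\alpha'\varphi$ is an $N\times N$ matrix.

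Each term of (1.4) is invariant under the chiral transformations $M\to LMR^{-1}$. A local covariant redefinition $M\to U$ makes the Lagrangian real for unitary $U$. Through six derivatives it has the same S-matrix as

$$\mathcal L=-\frac{{\rm Tr}\,J_\mu J^\mu}{8\pi^2\alpha'^2}+\frac1{384}{\rm Tr}\Big[\partial^\mu F_{\mu\nu}\,D_\rho F^{\rho\nu}+\frac23F_\mu{}^\nu F_\nu{}^\rho F_\rho{}^\mu\Big],\tag{1.5}$$

where $J_\mu=U^{-1}\partial_\mu U$, $F_{\mu\nu}=[J_\mu,J_\nu]$ and $D_\mu=\partial_\mu+[J_\mu,\cdot\,]$. The first term reproduces (1.2).

Section 2 reviews earlier work and fixes conventions. The main result is proved in section 3, and its lowest orders are worked out in section 4. Section 5 restores the Chan–Paton factors. Three appendices contain the technical steps.

## 2. Review

### 2.1. Effective descriptions of Z-theory

The derivation of (1.2) in [1] compares the Born–Infeld limit of the superstring with the double-copy form of Born–Infeld amplitudes [3]. Monodromy relations later made the leading power of $\alpha'$ manifest and extended the limit to partly abelian Chan–Paton factors [4]. Mafra and Schlotterer gave an equation of motion for non-abelian Z-theory [5]. There the $n$-pion amplitude of the NLSM first appears at order $\alpha'^{\,n-2}$, and chiral symmetry is not visible.

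Mizera and Skrzypek [6] obtained a Lagrangian for the first correction to (1.2) by dimensional reduction of a gauge theory, and tested it through nine points. Kampf [7] compared low orders of $Z_\times$ with chiral perturbation theory. Chiral operators have also been constrained by Bern–Carrasco–Johansson (BCJ) relations [8] and by hidden zeros [9].

The closest all-order result we know of is Jejjala's gauge-invariant action for coincident D-branes [10]. It is reconstructed from gluon amplitudes by subtracting exchange diagrams and choosing covariant lifts of the remainders, and a related prescription of Carrasco and Zekioğlu is discussed there. Formula (1.4) concerns the scalar theory and requires neither on-shell matching nor a choice of lifts.

### 2.2. Actions from the disk

Several older ideas guide our construction. Green and Gutperle [11] found the chiral model as the low-energy limit of open strings coupled to boundary currents. Fradkin, Tseytlin and Andreev [12] identified effective actions with renormalized disk partition functions. The prefactor of $W$ in (1.3) is, up to sign, the operator $1-\beta\cdot\partial$ of Witten and Shatashvili [13], and the chain integrals play the role of renormalized couplings [14]. Frolov [15] observed a cubic analogue of the vanishing that we derive from (3.8).

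We assume none of these proposals. All the properties we need are derived from the integrals (1.3).

### 2.3. Conventions

From now on $\alpha'=1$. The order $\alpha'^{\,n-2+w}$ of $Z_\times$ is then its part of degree $w+1$ in the $s_{ij}$. We write $s_I=\sum_{i<j\in I}s_{ij}$, also off shell, and replace $\partial_\mu\to k_\mu$ on plane waves. No Gram constraints are imposed.

With $m=n-1$ and $z_n=\infty$, (1.1) becomes

$$Z_\times(1,\ldots,n)=-\sum_{\sigma\in S_m}\ \int\limits_{0=y_{\sigma(1)}<\cdots<y_{\sigma(m)}=1}d^{m-2}y\ \frac{\prod_{i<j}^m|y_{ij}|^{s_{ij}}}{y_{12}\cdots y_{m-1,m}},\qquad s_{1\ldots m}=0.\tag{2.1}$$

The Jacobian is taken positive, which matches the four- and six-point formulas of [1]. Each term is defined by analytic continuation. The reflection $y\to1-y$ shows that (2.1) vanishes for even $m$.

Tree amplitudes are read off from the perturbiner [16]. This is the solution $\varphi=\sum_P\varphi_P\,t_P\,e^{k_P\cdot x}$ of the field equation with $k_i^2=0$ and $\varphi_i=1$. The sum is over words $P$ without repeated labels, and $t_P$ is the product of their flavor generators. We normalize

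$$A(1,\ldots,n)=-\mathop{\rm Res}_{s_{1\ldots n-1}=0}\varphi_{1\ldots n-1}.\tag{2.2}$$

Finally, $[P]$ denotes a single leg of momentum $k_P=\sum_{i\in P}k_i$.

## 3. The chiral Lagrangian from string theory

### 3.1. The vertices

Arrange the labels $1,\ldots,n$ on a cycle. Cutting $r\ge2$ of its edges leaves $r$ arcs $P_1,\ldots,P_r$. We define cyclic functions $V$ by

$$W(1,\ldots,n)=\sum_{\rm cuts}V([P_1],\ldots,[P_r])\,C(P_1)\cdots C(P_r).\tag{3.1}$$

Since $C(i)=1$, cutting all edges gives the term $V(1,\ldots,n)$, and every other term has fewer legs. Iterating gives a forest formula of the kind familiar from renormalization theory:

$$V(1,\ldots,n)=\sum_{\mathcal F}(-1)^{|\mathcal F|}\ W\big((1,\ldots,n)/\mathcal F\big)\prod_{I\in\mathcal F}C(I/\mathcal F).\tag{3.2}$$

Here $\mathcal F$ runs over all families, including the empty one, of proper arcs of length at least two that are pairwise nested or disjoint. In $X/\mathcal F$, each maximal member of $\mathcal F$ strictly inside $X$ is merged into one leg.

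For example, let

$$\gamma(s)=\int_0^{2\pi}\frac{d\theta}{2\pi}\Big|2\sin\frac\theta2\Big|^{s}=\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2}=1+\frac{\zeta_2}4s^2-\frac{\zeta_3}4s^3+\ldots$$

Then $C(1,2)=\gamma(s_{12})$ and $W(1,2)=4(s_{12}-1)\gamma(s_{12}-2)$. Rings of odd length vanish under $\theta\to-\theta$, so

$$V(1,2)=s_{12}\gamma(s_{12}),\qquad V(1,2,3)=-(s_{13}+s_{23})\,\gamma(s_{13}+s_{23})\,\gamma(s_{12})+{\rm cyc}(1,2,3).\tag{3.3}$$

We will study the Lagrangian

$$\mathcal L_\times=-\frac1{\pi^2}\sum_{n\ge2}\frac1n\,V(1,\ldots,n)\,{\rm Tr}\big[\chi(x_1)\cdots\chi(x_n)\big]\Big|_{x_i=x},\qquad M=1+2\chi,\quad \chi=i\pi\varphi,\tag{3.4}$$

and show in turn that it is local, that it equals (1.4), and that its amplitudes are $Z_\times$.

### 3.2. Three properties of the circle integrals

**Residues.** The integrals (1.3) converge for large ${\rm Re}\,s_{ij}$ and continue meromorphically. Near $s_{ij}=0$ they have at most simple poles at $s_I=0$, where $I$ is a subword of the chain or a proper arc of the ring. For $X=C$ or $W$,

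$$\mathop{\rm Res}_{s_I=0}X(\ldots,I,\ldots)=\rho(I)\,X(\ldots,[I],\ldots),\qquad \rho(1,\ldots,m)=-\frac{Z_\times(1,\ldots,m+1)}{(i\pi)^{m-1}}.\tag{3.5}$$

In particular there is no pole for even $|I|$. These statements are proved in appendix A.

**Soft legs.** Let $0$ denote a leg $j$ with $s_{ij}=0$ for all $i$. For non-empty words $P$ and $Q$,

$$C(0,P)=C(P,0)=C(P),\qquad C(P,0,Q)=0,\qquad W(P,0)=0.\tag{3.6}$$

To prove this, take the invariants not involving $j$ to be large. The only possible poles near $k_j=0$ are then the two-particle poles at $s_{ij}=0$. Their residues vanish by appendix A, so we may approach $k_j=0$ from any direction.

Suppose that $j$ occurs in just one factor, $h_{aj}$ or $h_{ja}$. Put $s_{aj}=\epsilon>0$ and set the other $s_{ij}$ to zero. The $\theta_j$-integral gives $\gamma(\epsilon)\to1$, so the leg is deleted. This is the first identity.

If $j$ has two distinct neighbours $a$ and $b$, use the partial-fraction relation

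$$h_{aj}h_{jb}=h_{ab}\,(h_{jb}-h_{ja}).\tag{3.7}$$

In both terms $j$ is deleted as before, and they cancel. The remaining case $W(1,0)=0$ follows from (3.3). Analytic continuation in the other invariants completes the proof.

**Möbius identity.** Define $\mu_i=-\sum_{j\ne i}s_{ij}$, which equals $k_i^2$ when momentum is conserved. Then

$$W(1,\ldots,n)=-\sum_{i=1}^{n-1}\mu_i\,\Big\langle h_{12}\cdots h_{n1}\,\sin^2\frac{\theta_{in}}2\Big\rangle.\tag{3.8}$$

To prove this, use rotation invariance to fix $\theta_n=0$. The ring integrand is

$$\Omega=(-i)^n\,\frac{\prod_{i<j}|2\sin(\theta_{ij}/2)|^{s_{ij}}}{\prod_{j=1}^n\sin(\theta_{j,j+1}/2)}.$$

The vector field $v=\sum_{i<n}\sin\theta_i\,\partial_{\theta_i}$ satisfies $v\log|\sin(\theta_{ij}/2)|=\frac12(\cos\theta_i+\cos\theta_j)$. Since $\sum_i\mu_i=-2s_{1\ldots n}$,

$$\frac{{\rm div}(\Omega v)}{\Omega}=\sum_{i<n}\cos\theta_i-\sum_{i\le n}\Big(1+\frac{\mu_i}2\Big)\cos\theta_i=s_{1\ldots n}-1+\sum_{i<n}\mu_i\sin^2\frac{\theta_i}2 .$$

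For large ${\rm Re}\,s_{ij}$, $\Omega$ is continuously differentiable on the torus and the divergence integrates to zero. This gives (3.8).

### 3.3. Locality

Each $V(1,\ldots,n)$ is holomorphic at $s_{ij}=0$. This holds for $n=2$ by (3.3), and we proceed by induction.

Let $\Sigma$ be the right-hand side of (3.1) without the term $r=n$, so that $V=W-\Sigma$. By the induction hypothesis, $V$ has at most simple poles near the origin, located at $s_I=0$ for proper arcs $I$.

A term of $\Sigma$ can have this pole only if $I$ lies inside one of the arcs $P_a$, that is, if no edge within $I$ is cut. Such cuts are exactly the cuts of the shorter cycle in which $I$ is merged to $[I]$. Applying (3.5) to $C(P_a)$, and then (3.1) to the shorter cycle, gives

$$\mathop{\rm Res}_{s_I=0}\Sigma=\rho(I)\,W(\ldots,[I],\ldots)=\mathop{\rm Res}_{s_I=0}W .$$

The holomorphic function $V\prod_Is_I$ therefore vanishes on each hyperplane $s_I=0$. It is divisible by $\prod_Is_I$, which proves the claim.

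### 3.4. Chiral symmetry

The vertices obey

$$V(1,0)=0,\qquad V(1,\ldots,n,0)=-2\,V(1,\ldots,n)\quad(n\ge2).\tag{3.9}$$

To see this, apply (3.1) to $W(1,\ldots,n,0)=0$ and consider the two edges next to the soft leg. If neither is cut, the term vanishes by (3.6). If exactly one is cut, the soft leg ends a chain and is deleted. If both are cut, it is a leg of $V$. Using $V([P],0)=0$, we obtain

$$0=\sum_{r\ge2}\ \sum_{P_1\cdots P_r=1\ldots n}\Big\{V([P_1],\ldots,[P_r],0)+2V([P_1],\ldots,[P_r])\Big\}\,C(P_1)\cdots C(P_r).$$

By induction on $n$ only the term $r=n$ survives, and it is (3.9).

Under $\delta M=\epsilon M+M\epsilon$ with constant $\epsilon$, we have $\delta\chi=\epsilon+\epsilon\chi+\chi\epsilon$. The variation of (3.4) then has coefficients $V(1,\ldots,n,0)+2V(1,\ldots,n)$ and vanishes. Invariance under conjugation of $M$ is obvious.

To make the symmetry manifest, sort the monomials of $V$ by the set $S$ of labels they contain. Setting the other momenta to zero and using (3.9) gives

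$$V(1,\ldots,n)=\sum_{S\subseteq\{1,\ldots,n\},\ |S|\ge2}(-2)^{n-|S|}\,\widehat V(S).\tag{3.10}$$

Insert this into (3.4). By cyclicity, the sum over $S$ with weight $1/n$ becomes a sum with weight $1/|S|$ over the numbers of undifferentiated fields between consecutive elements of $S$. Each such gap contributes $\sum_{p\ge0}(-2\chi)^p=M^{-1}$. Each differentiated $\chi$ can be replaced by $M/2$, and the result is (1.4).

### 3.5. The S-matrix

We now show that the chain integrals are the perturbiner of (3.4). Take $k_i^2=0$ and substitute $\chi=\sum_PC(P)\,t_P\,e^{k_P\cdot x}$ into the field equation. The coefficient of $t_P$ is proportional to

$$E(P)=\sum_{r\ge1}\ \sum_{P_1\cdots P_r=P}V([P_1],\ldots,[P_r],-[P])\,C(P_1)\cdots C(P_r),\tag{3.11}$$

where the last leg has momentum $-k_P$. We must show that $E(P)=0$. For a single letter this follows from (3.3).

For $n\ge3$, take $k_1,\ldots,k_{n-1}$ lightlike and $k_n=-k_{1\ldots n-1}$ off shell. The $s_{ij}$ with $i<j<n$ are independent coordinates on this locus. A set $I$ containing $n$ has $s_I=s_{I^c}-s_{1\ldots n-1}$, where $I^c$ is its complement. Hence no $s_I$ with $|I|\ge2$ vanishes identically, and all the integrals in (3.1) and (3.8) can be restricted to the locus.

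Since $\mu_1=\cdots=\mu_{n-1}=0$, equation (3.8) gives $W=0$. Sorting the cuts in (3.1) by the arc $(Y,n,X)$ that contains leg $n$, we find

$$0=\sum_{XPY=1\ldots n-1}C(Y,n,X)\,E(P),\tag{3.12}$$

where $X$ and $Y$ may be empty. The term with both empty is $E(1,\ldots,n-1)$. All other terms involve shorter words, so $E=0$ by induction.

The term $r=1$ of (3.11) is $-2s_P\,\gamma(-2s_P)\,C(P)$. Thus $E=0$ is the Berends–Giele recursion of (3.4), and it determines the currents uniquely. Normalizing to $\varphi_i=1$ gives $\varphi_P=(i\pi)^{|P|-1}C(P)$. Equations (2.2) and (3.5) now yield

$$A(1,\ldots,n)=-(i\pi)^{n-2}\rho(1,\ldots,n-1)=Z_\times(1,\ldots,n).\tag{3.13}$$

This proves the main result. Every step is an identity of meromorphic functions, so the unexpanded vertices reproduce $Z_\times$ at finite $\alpha'$ as well. The passage to a unitary field is given in appendix B.

## 4. The derivative expansion

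### 4.1. Two derivatives

A monomial of degree $d$ contains at most $2d$ labels. The terms of (1.4) with $2d$ derivatives therefore have $n\le2d$. A tree diagram whose vertices have degrees $d_v$ has degree $1+\sum_v(d_v-1)$. It follows that **the order $\alpha'^{\,n-2+w}$ of $Z_\times$ is determined, for all $n$ at once, by integrals over at most $2w+2$ points.**

For $w=0$ only $\widehat V(1,2)=s_{12}+\ldots$ contributes, and

$$\mathcal L_\times=-\frac1{8\pi^2}{\rm Tr}\big[M^{-1}\partial_\mu M\,M^{-1}\partial^\mu M\big]+\ldots$$

This is the NLSM. The leading term of (1.2) follows at every multiplicity, with no use of the superstring or the double copy.

### 4.2. Four points

The three-point chain gives an exact check of (3.13). The functions $\xi_{ij}=\cot(\theta_{ij}/2)$ satisfy $\xi_{12}\xi_{23}+\xi_{23}\xi_{31}+\xi_{31}\xi_{12}=1$. Integration by parts in $\theta_1$ and $\theta_3$ gives

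$$s_{12}\langle\xi_{12}\xi_{23}\rangle=s_{13}\langle\xi_{23}\xi_{31}\rangle,\qquad s_{23}\langle\xi_{12}\xi_{23}\rangle=s_{13}\langle\xi_{31}\xi_{12}\rangle .$$

Terms linear in $\xi$ integrate to zero, so $C(1,2,3)=\langle1-\xi_{12}\xi_{23}\rangle$ is a rational multiple of the Dixon–Dyson integral $\langle1\rangle$ [17]:

$$C(1,2,3)=\frac{s_{12}+s_{23}}{s_{123}}\ \Gamma\Big(1+\frac{s_{123}}2\Big)\prod_{i<j}^3\frac{\Gamma(1+s_{ij})}{\Gamma(1+\frac{s_{ij}}2)\,\Gamma(1+\frac{s_{123}-s_{ij}}2)}.\tag{4.1}$$

Its residue gives

$$A(1,2,3,4)=-\pi^2s_{13}\prod_{i<j}^3\Gamma(1+s_{ij})\frac{\sin(\pi s_{ij}/2)}{\pi s_{ij}/2}=-\pi^2s_{13}\Big(1+\frac{\zeta_2}2\sigma_2+\ldots\Big),\tag{4.2}$$

with $\sigma_2=\frac12(s_{12}^2+s_{13}^2+s_{23}^2)$. This agrees with the closed form (4.4) of [1], because $\sum\sin(\pi s_{ij})=-4\prod\sin(\pi s_{ij}/2)$ when $s_{123}=0$.

### 4.3. Six derivatives at all multiplicities

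To establish (1.5), we compare its amplitudes with $Z_\times$ in degrees $d=2,3$, in the spirit of the soft bootstrap [18].

Both sets of amplitudes come from local Lagrangians and therefore factorize. Both vanish at odd multiplicity, since (1.5) is invariant under $U\to U^{-1}$. Both also vanish when one momentum goes to zero. For $Z_\times$ this follows from (3.5), (3.6) and cyclicity, and for (1.5) it is Adler's theorem [18].

Suppose they differ, and choose first $d$ and then $n$ minimal. The residues agree, so the difference is a polynomial of degree $d$ that vanishes in every soft limit. Appendix C.1 shows that the difference is zero for $n=4$ and for $(n,d)=(6,3)$. Every other case has $n\ge2d+2$, and appendix C.2 shows that such a polynomial is then zero. Hence (1.5) gives $Z_\times$ through order $\alpha'^{\,n}$ for every $n$.

## 5. Non-abelian Chan–Paton factors

Assign an $N'\times N'$ matrix $\tau_j$ to each leg. In $C$, insert the product of the $\tau_j$ in order of increasing $\theta_j\in(0,2\pi)$. In $W$, insert the trace of this product. Equations (3.1) and (3.5) are now compositions of multilinear maps: a merged leg carries the matrix $C(P)$ or $\rho(I)$.

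The three properties of section 3.2 extend as follows.

1. Appendix A treats each ordering separately. The base point $\theta=0$ acts as an extra puncture with no edges and no momentum, so clusters containing it give no pole near the origin. Thus (3.5) holds with each term of (2.1) weighted by $\tau_{\sigma(1)}\cdots\tau_{\sigma(m)}$. Even values of $m$ now contribute.
2. The soft identities (3.6) hold for a leg with $\tau_j=1$, since that leg is integrated over the circle without weight.
3. The identity (3.8) holds for each cyclic ordering, since $\Omega$ vanishes on its boundary for large ${\rm Re}\,s_{ij}$.

The proofs of locality, of (3.9) and of (3.13) use only these properties. We therefore obtain a local Lagrangian for a field $M$ with both flavor and Chan–Paton indices. Its amplitudes are the integrals (1.1) with the weights ${\rm Tr}(\tau_{\sigma(1)}\cdots\tau_{\sigma(n-1)}\tau_n)$ inserted.

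This covers non-abelian [5] and semi-abelian [4] Z-theory. By (3.9), these theories also have the exact symmetry $\delta M=\epsilon M+M\epsilon$, where $\epsilon$ acts on flavor indices only.

## 6. Conclusions and outlook

We have shown that the abelian disk integrals are the tree amplitudes of the chiral Lagrangian (1.4). This realizes the effective field theory conjectured in [1], whose main result is the two-derivative term. Locality follows from the factorization of colliding punctures, chiral symmetry from the partial-fraction relation (3.7), and the field equation from Möbius invariance.

The result is restricted to tree level. For $n\ge4$ the vertices are given as integrals, and we have not reduced their Taylor coefficients to multiple zeta values. In particular, the compact form (1.5) was obtained by an on-shell comparison that uses published six-point results. It would be useful to find similarly short forms at higher orders, and field variables that display chiral symmetry and the BCJ relations together.

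## Appendix A. Poles and residues

Consider $\langle f\prod h_{ij}\rangle$, where $f$ is smooth and the product runs over the edges of any graph. Let $e_I$ be the number of edges with both ends in $I$.

For each cyclic ordering of the points, the integration region has a standard compactification to a manifold with corners [19]. Its boundary faces correspond to clusters $I$ of colliding points, and faces meet only if their clusters are strictly nested or disjoint.

Near a corner, let $r_I$ be the size of $I$ divided by the size of the next larger cluster, or the size itself if there is none. Then $|w_{ij}|$ is $\prod_{I\ni i,j}r_I$ times a smooth positive function. The integrand takes the form

$$\prod_Ir_I^{\,s_I+|I|-2-e_I}\,dr_I\ \times\ (\text{smooth density, entire in the }s_{ij}).\tag{A.1}$$

A partition of unity and Taylor expansion in the $r_I$ give the meromorphic continuation. The poles are simple and lie at

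$$s_I=e_I-|I|+1-p,\qquad p=0,1,2,\ldots\tag{A.2}$$

A pole through the origin thus requires $e_I\ge|I|-1$. For a chain, $I$ must be a subword. For a ring, it must be a proper arc or the full set.

Suppose the edges inside $I=(1,\ldots,m)$ form the path $1\to2\to\cdots\to m$, and take $f=1$. The pole at $s_I=0$ is then the leading one. For each linear ordering of the cluster, write $\theta_i=\theta+\lambda y_i$ with $\min y_i=0$ and $\max y_i=1$. As $\lambda\to0$, $h_{ij}\to2/(i\lambda y_{ij})$, and the factors internal to the cluster become

$$\frac{d\theta}{2\pi}\ \lambda^{s_I-1}d\lambda\ \frac{d^{m-2}y}{(i\pi)^{m-1}}\ \frac{\prod_{i<j}|y_{ij}|^{s_{ij}}}{y_{12}\cdots y_{m-1,m}}.$$

The remaining factors see a single puncture at $\theta$ with momentum $k_I$. Near any one face, the exponents of the other clusters can be taken large at fixed $s_I$. The residue is then a product of convergent integrals, and the identity extends by continuation. Summing over orderings and using (2.1) gives (3.5). For $m=2$ the two orderings cancel, whatever the rest of the graph is.

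The prefactor of $W$ respects (3.5), because merging $I$ changes $s_{1\ldots n}$ by $-s_I=0$.

It remains to treat the collision of all points of a ring. The integrand is $\lambda^{s_{1\ldots n}-2}d\lambda$ times a function of the $y_i$ and a product of powers of $\sin(\lambda y_{ij}/2)/(\lambda y_{ij}/2)$. This product is even in $\lambda$. There is thus no term $\lambda^{s_{1\ldots n}-1}$ and no pole at $s_{1\ldots n}=0$.

## Appendix B. A unitary field

For an arbitrary matrix field $\phi$, define the invertible formal series

$$M[\phi]=1+2\sum_{m\ge1}C(1,\ldots,m)\,\phi(x_1)\cdots\phi(x_m)\Big|_{x_i=x},\qquad \overline M[\phi]=M[-\phi].$$

By (3.1), the coefficients of $\mathcal L_\times$ as a functional of $\phi$ are the rings $W$. These vanish for odd $n$, so $\mathcal L_\times$ is even in $\phi$.

The coefficients $(-1)^mC(1,\ldots,m)$ of $\overline M$ also obey (3.5), since only odd $|I|$ contribute. The induction of section 3.3, with deconcatenations of a word in place of cuts of a cycle, shows that $\overline M$ is a local function of $M$.

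By (3.6), a constant shift $\delta\phi=\epsilon$ acts as

$$\delta M=\epsilon M+M\epsilon,\qquad \delta\overline M=-\epsilon\overline M-\overline M\epsilon .$$

So $\overline M$ transforms like $M^{-1}$. The product $\overline MM$ equals $1$ for constant fields and has no term linear in $\chi$. Consequently

$$U=M\,(\overline MM)^{-1/2}\tag{B.1}$$

is a local, invertible redefinition that preserves the S-matrix, and $U\to LUR^{-1}$. Under $\phi\to-\phi$ we have $U\to U^{-1}$. Hence $\mathcal L_\times[U]=\mathcal L_\times[U^{-1}]$.

Finally, $\theta\to-\theta$ sends $h_{ij}$ to $h_{ji}=h_{ij}^*$. Thus $C$ and $W$ are real for real $s_{ij}$ and invariant under reversal of their labels. It follows that $U[\phi]^\dagger=U[\phi^\dagger]$ and $\mathcal L_\times[U]^*=\mathcal L_\times[U^\dagger]$. The Lagrangian is therefore real for unitary $U$.

## Appendix C. The six-derivative term

### C.1. Four and six points

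Set $j=J/2$, $f_{\mu\nu}=[j_\mu,j_\nu]$, $g_\nu=\partial^\mu f_{\mu\nu}$ and $q_\nu=[j^\mu,f_{\mu\nu}]$. Then (1.5) reads

$$-\pi^2\mathcal L=\frac12{\rm Tr}\,j^2-\frac{\zeta_2}4\mathcal O,\qquad \mathcal O={\rm Tr}\Big[(g+q)^2-q^2+\frac83f^3\Big].$$

Under $U\to U^{-1}$, up to conjugation, $f$ and $g+q$ are even and $q$ is odd. So $\mathcal O$ is even. At even multiplicity we may subtract the odd operator $2\,{\rm Tr}[(g+q)\cdot q]$ and work with ${\rm Tr}[g^2-2q^2+\frac83f^3]$.

The degree-three amplitude is $\frac18\zeta_2(i\pi)^{n-2}\mathcal O_n$. Here $\mathcal O_n$ is the coefficient of ${\rm Tr}(t_1\cdots t_n)$ when $\mathcal O$ is evaluated on the NLSM perturbiner with $\chi_i=1$. The leading orders of $C(1,2)$ and (4.1) give

$$j_1=k_1,\qquad j_{12}=k_1-k_2,\qquad j_{123}=k_1-k_2+k_3-\frac{s_{13}}{s_{123}}k_{123}.$$

We also have $f_P=\sum_{XY=P}j_X\wedge j_Y$, and flatness and conservation of $J$ imply $g_P=-s_Pj_P$.

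At four points,

$$\mathcal O_4=2(g_{12}\cdot g_{34}+g_{23}\cdot g_{41})=4s_{13}\sigma_2 .$$

This agrees with (4.2), which has no term of degree two.

At six points, ${\rm Tr}\,g^2$ contributes $G=2g_{1234}\cdot g_{56}+g_{123}\cdot g_{456}+{\rm cyc}(1,\ldots,6)$, where

$$\begin{aligned}
g_{123}\cdot g_{456}&=2s_{123}\big[2s_{123}s_{25}+(s_{12}+s_{23})(s_{45}+s_{56})\big],\\
g_{1234}\cdot g_{56}&=-2s_{56}\big[(s_{15}+s_{35})(s_{26}+s_{46})-(s_{16}+s_{36})(s_{25}+s_{45})\big]\\
&\quad+2s_{56}^2\Big[\frac{s_{24}(s_{16}-s_{15})}{s_{234}}+\frac{s_{13}(s_{45}-s_{46})}{s_{123}}\Big].
\end{aligned}$$

Let $T_1,\ldots,T_5$ be the sums of the distinct cyclic images of

$$s_{12}s_{34}s_{56},\quad s_{12}s_{36}s_{45},\quad s_{12}s_{35}s_{46},\quad s_{14}s_{26}s_{35},\quad s_{14}s_{25}s_{36}.$$

Then ${\rm Tr}f^3$ contributes $3(T_1-T_3+2T_4-2T_5)$ and ${\rm Tr}\,q^2$ contributes $6T_1+4T_2-8T_3+8T_4$. Altogether

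$$\mathcal O_6=G-4T_1-8T_2+8T_3-16T_5.\tag{C.1}$$

We must compare this with $48\pi^{-6}Z_\times|_{\alpha'^6}$, given in eq. (4.7) of [1]. By section 4.3 the difference is a cubic polynomial that vanishes in all soft limits. It is also cyclic and reflection symmetric. Such six-point polynomials form a five-dimensional space ([7], section 4.1; [8], table II), which contains the $T_a$.

Evaluate on two loci. On the first, all $s_{i,i+1}=0$ and $(s_{123},s_{234},s_{345})=(b_1,b_2,b_3)$; we write $B=\sum_{i\ne j}b_i^2b_j$ and $\Pi=b_1b_2b_3$. On the second, all $s_{i,i+1}=a$ and all $s_{i,i+1,i+2}=b$.

| | first locus | second locus |
|---|---|---|
| $T_1$ | $0$ | $2a^3$ |
| $T_2$ | $0$ | $6a^2(a-b)$ |
| $T_3$ | $0$ | $6a(b-2a)^2$ |
| $T_4$ | $-B$ | $6(a-b)(b-2a)^2$ |
| $T_5$ | $-B-2\Pi$ | $8(a-b)^3$ |
| $G$ | $-8B$ | $-288a^4/b+72a^3+96a^2b+48ab^2-48b^3$ |
| $\mathcal O_6$ | $8B+32\Pi$ | $-288a^4/b+80a^3+336a^2b-288ab^2+80b^3$ |

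Substituting the two loci into eq. (4.7) of [1] and multiplying by $48\pi^{-6}$ gives the last row. The $T_a$ are linearly independent on the union of the loci. They therefore form a basis of the five-dimensional space, and the difference vanishes.

### C.2. Higher multiplicity

Let $p$ be a homogeneous polynomial of degree $d\ge2$ in on-shell $n$-point kinematics that vanishes whenever one momentum does. We show that $p=0$ if $n\ge2d+2$.

For distinct labels $a,b,c,e$, let $(ab|ce)$ be the on-shell point with $s_{ac}=s_{be}=1$, $s_{ae}=s_{bc}=-1$ and all other invariants zero. The points $(i1|j2)$ with $i,j\ge3$ span kinematic space. Indeed, subtracting them removes all $s_{ij}$ with $i,j\ge3$. What remains has $s_{12}=0$, $s_{2i}=-s_{1i}$ and $\sum_is_{1i}=0$, and is spanned by the differences $(i1|j2)-(j1|i2)$.

It therefore suffices to evaluate the symmetric multilinear form of $p$ on $d$ points $(i_a1|j_a2)$. This form vanishes whenever some label is absent from all its arguments. That settles $n>2d+2$.

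For $n=2d+2$, it leaves the case in which all $i_a$ and $j_a$ are distinct. Choose $b\ne a$ and write

$$(i_a1|j_a2)=(i_a1|j_ai_b)+(i_a1|i_b2).$$

The second term drops out, because it removes the only occurrence of $j_a$. Making this replacement for every $a$ removes the label $2$, so the form vanishes.
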